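\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, mathtools, enumitem}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ver}[1]{\mathbf{e}_{#1}}
\newcommand{\verp}[1]{\mathbf{E}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathcal{D}}

\title{Characterizing Distance-Biregular Graphs Without Counting Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lato proved that a connected bipartite graph with diameter $d$ and exactly $d+1$ distinct eigenvalues is distance-biregular if and only if, on each part, its $d$-th distance matrix is a polynomial of degree $d$ in the adjacency matrix. We show that when the parts have different sizes, as they do in every distance-biregular graph that is not regular, no assumption on the eigenvalues is needed: it is enough to compare the leading coefficients of the two polynomials. We deduce a spectral excess theorem that assumes neither semiregularity nor anything about the number of eigenvalues, and we give examples marking the limits of these results.
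\end{abstract}

\section{Introduction}

In a distance-regular graph, every distance matrix $A_i$ is a polynomial of degree $i$ in the adjacency matrix $A$. A recurring theme in the theory, for which we refer to Brouwer, Cohen, and Neumaier~\cite{bcn} and Van Dam, Koolen, and Tanaka~\cite{dkt}, is that the last of these matrices controls the others. Fiol, Garriga, and Yebra~\cite{fgy} characterized distance-regular graphs of diameter $d$ in terms of $A_d$, and the spectral excess theorem of Fiol and Garriga~\cite{fg} characterizes them in terms of the excess, the number of vertices at distance $d$ from a vertex. Both results assume that there are exactly $d+1$ distinct eigenvalues.

Distance-biregular graphs are the bipartite graphs $G=(B,C)$ that have one intersection array for the vertices of $B$ and one for the vertices of $C$; see Godsil and Shawe-Taylor~\cite{gst} and Delorme~\cite{delorme}. Write $\verp{X}$ for the matrix whose columns are the standard basis vectors indexed by a set $X$ of vertices. Lato~\cite[Theorem 4.2]{lato} proved that a connected bipartite graph of diameter $d$ is distance-biregular if and only if it has $d+1$ distinct eigenvalues and there are polynomials $p^B,p^C$ of degree $d$ with
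\begin{equation}\label{diametral}
p^B(A)\verp{B}=A_d\verp{B},\qquad p^C(A)\verp{C}=A_d\verp{C}.
\end{equation}
Spectral excess theorems for distance-biregular graphs were given by Fiol~\cite{fiolExcess} and Lato~\cite[Theorem 6.4]{lato}, and the latter was used by Fern\'andez, Ihringer, Lato, and Munemasa~\cite{film} in their work on new constructions. These theorems again require $d+1$ distinct eigenvalues, and they also require the graph to be semiregular.

In this paper we remove the assumption on the eigenvalues for all graphs with parts of different sizes. This covers every distance-biregular graph that is not distance-regular. Our main result, Theorem~\ref{main}, says that a connected bipartite graph with $\abs{B}>\abs{C}$ and diameter $d$ is distance-biregular if and only if \eqref{diametral} holds for polynomials of degree $d$ whose leading coefficients $\omega_B,\omega_C$ satisfy
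\begin{equation}\label{leading}
\frac{\omega_B}{\abs{B}}\geq\frac{\omega_C}{\abs{C}}.
\end{equation}
The statement becomes false if we allow $\abs{B}=\abs{C}$, so it has no counterpart for distance-regular graphs.

From this we obtain an inequality, Theorem~\ref{excess}, between the spectrum, the excess, and the number of shortest paths of length $d$. It is valid for every connected bipartite graph with $\abs{B}\neq\abs{C}$, whatever its valencies and its number of eigenvalues, and it is tight precisely for the distance-biregular graphs. It is modelled on an inequality of Dalf\'o, Van Dam, Fiol, and Garriga~\cite[Section 2]{dual} for regular graphs, in which equality means only that one distance matrix is a polynomial of the right degree. That weaker property was introduced in~\cite{almost}.

We also sharpen the earlier theorems for graphs that do have $d+1$ distinct eigenvalues. There it suffices to know the zero entries in~\eqref{diametral}, and for even $d$ distance-biregularity is the equality case of a bound that depends on the spectrum alone. This bound improves, for bipartite graphs, the spectral excess theorem for nonregular graphs of Lee and Weng~\cite{lw}, whose equality case contains only distance-regular graphs.

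The arguments in~\cite{fgy} and~\cite{lato} run a three-term recurrence backwards. This takes two consecutive polynomials, and the assumption on the eigenvalues supplies one of them, the minimal polynomial. Our starting point is that if $d$ is even and $\abs{B}\neq\abs{C}$, then $p^B$ and $p^C$ cannot be proportional, and a combination of them supplies a polynomial of degree $d-1$ instead. The cause is the eigenvalue zero, which Lato~\cite[Theorem 5.3]{lato} exploited in a different way to study halved graphs. The recurrence then gives information about numbers of shortest paths, and we show that these numbers are constant by computing the energy of a harmonic function.

We end with examples. One of them shows that \eqref{leading} cannot simply be omitted, but it has odd diameter. For even diameter we prove that \eqref{leading} can be omitted as soon as one intersection number is well-defined at one vertex. We have not been able to decide whether it can always be omitted in that case.

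\section{Preliminaries}

Throughout, $G=(B,C)$ is a finite connected bipartite graph of diameter $d\geq2$, with adjacency matrix $A$ and biadjacency matrix $N$ from $B$ to $C$. The letter $X$ stands for either part, and $Y$ for the other one. We write $\partial(u,v)$ for distance, $\Gamma_i(u)$ for the set of vertices at distance $i$ from $u$, and $\ver{u}$ for the standard basis vector of $u$. For $v\in\Gamma_i(u)$, put
\[ c(u,v)=\abs{\Gamma_1(v)\cap\Gamma_{i-1}(u)},\qquad b(u,v)=\abs{\Gamma_1(v)\cap\Gamma_{i+1}(u)}. \]
The graph is \emph{distance-biregular} if these numbers depend only on $i$ and on the part containing $u$. It is \emph{semiregular} if the valency is constant on each part.

Let $\sigma(u,v)$ be the number of shortest paths from $u$ to $v$. Let $W_i$ be the symmetric matrix whose $(u,v)$-entry is $\sigma(u,v)$ if $\partial(u,v)=i$ and zero otherwise. If a polynomial $p$ has degree at most $i$ and its coefficient of $x^i$ is $\omega$, then
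\begin{equation}\label{top}
p(A)_{vu}=\omega\,(W_i)_{vu}\qquad\text{whenever }\partial(u,v)\geq i.
\end{equation}
In particular, $G$ has at least $d+1$ distinct eigenvalues. As $G$ is bipartite, for $i\geq1$ the vector $(AW_i-W_{i+1})\ver{u}$ vanishes outside $\Gamma_{i-1}(u)$, and
\begin{equation}\label{lower}
(AW_i-W_{i+1})_{vu}=\sum_{w\in\Gamma_1(v)\cap\Gamma_i(u)}\sigma(u,w)\qquad\text{for }v\in\Gamma_{i-1}(u).
\end{equation}

Let $E_\theta$ and $m(\theta)$ be the spectral idempotent and the multiplicity of the eigenvalue $\theta$, and let $\lambda$ be the largest eigenvalue. The \emph{eigenvalue support} of $u$ is $\Phi_u=\{\theta:E_\theta\ver{u}\neq0\}$. Its size is the dimension of the smallest $A$-invariant subspace containing $\ver{u}$. If $G$ is semiregular, then $E_\lambda\ver{u}$ is positive and constant on each part.

Put $m_X(\theta)=\sum_{u\in X}(E_\theta)_{uu}$, and define a positive semidefinite form on real polynomials by
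\[ \ip{p}{q}_X=\sum_{u\in X}\ver{u}^Tp(A)q(A)\ver{u}=\sum_\theta m_X(\theta)p(\theta)q(\theta). \]
This is $\abs{X}$ times the form used in~\cite{fiolExcess} and~\cite{lato}. As noted there, the fact that $NN^T$ and $N^TN$ have the same nonzero spectrum gives
\[ m_X(\theta)=\frac{m(\theta)}{2}\quad(\theta\neq0),\qquad m_X(0)=\frac{m(0)+\abs{X}-\abs{Y}}{2}. \]
Hence the two forms are determined by the spectrum and the sizes of the parts, and
\begin{equation}\label{zero}
\ip{p}{q}_B-\ip{p}{q}_C=(\abs{B}-\abs{C})\,p(0)q(0).
\end{equation}

The following standard facts give the easy direction of our characterizations.

\begin{lem}\label{standard}
Let $G$ be distance-biregular. Then $G$ has $d+1$ distinct eigenvalues, and for each part $X$ there is a monic polynomial $P^X$ of degree $d$ with $P^X(A)\verp{X}=W_d\verp{X}$. If $\abs{B}\neq\abs{C}$, then $d$ is even and there is a number $\mu>0$ such that $W_d\verp{X}=\frac{\mu}{\abs{X}}A_d\verp{X}$ for both parts.
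\end{lem}

\begin{proof}
Let $b_i,c_i$ be the intersection numbers of the vertices in $X$, and let $e\in\{d-1,d\}$ be their common eccentricity. For $u\in X$ and $v\in\Gamma_i(u)$ we have $\sigma(u,v)=c_1\cdots c_i$, so \eqref{lower} gives
\[ AW_i\verp{X}=W_{i+1}\verp{X}+b_{i-1}c_iW_{i-1}\verp{X}\qquad(1\leq i\leq e). \]
Thus for $0\leq i\leq e+1$ there is a monic $P_i$ of degree $i$ with $P_i(A)\verp{X}=W_i\verp{X}$, and $\norm{P_{e+1}}_X=0$. If $X$ is a largest part, then $m_X(\theta)>0$ for every eigenvalue $\theta$. So every eigenvalue is a root of $P_{e+1}$, and there are exactly $d+1$ of them.

If $\abs{B}\neq\abs{C}$, then zero is an eigenvalue, and the symmetry of the spectrum shows that $d$ is even. Each pair at distance $d-1$ has an end in $B$, so all such pairs are joined by the same number $\rho$ of shortest paths. If $G$ has $\epsilon$ edges, the vertices of $X$ have valency $\epsilon/\abs{X}$, and a pair at distance $d$ in $X$ is joined by $\rho\epsilon/\abs{X}$ shortest paths.
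\end{proof}

\section{Geodesic Polynomials}

Call a monic polynomial $P$ of degree $i$ a \emph{geodesic polynomial} for the part $X$ if $P(A)\verp{X}=W_i\verp{X}$. By~\eqref{top}, this says only that $P(A)_{vu}=0$ whenever $u\in X$ and $\partial(u,v)<i$. Deleting the terms of $P$ whose degree differs from $i$ in parity preserves this property, so we always take $P$ to be even or odd. If $i$ is odd, the symmetry of $P(A)$ and $W_i$ shows that a geodesic polynomial for one part is also geodesic for the other.

The vectors $W_i\ver{u}$ also arise in the study of the trivial module of the Terwilliger algebra; see Fern\'andez and Miklavi\v{c}~\cite{fm}. The next lemma is the backward induction of~\cite{fgy} and~\cite[Theorem 3.1]{lato}, arranged so that it makes no reference to eigenvalues.

\begin{lem}\label{descent}
Let $e\geq1$, and suppose that $W_e\verp{X}\neq0$ and that $X$ has geodesic polynomials $P_e,P_{e+1}$ of degrees $e,e+1$. Then $X$ has a geodesic polynomial $P_i$ of each degree $i<e$, and there are positive numbers $t_1,\ldots,t_e$ such that
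\begin{equation}\label{recurrence}
AW_i\ver{u}=W_{i+1}\ver{u}+t_iW_{i-1}\ver{u},\qquad \norm{W_i\ver{u}}^2=t_1\cdots t_i
\end{equation}
for all $u\in X$ and $1\leq i\leq e$. In particular, every vertex of $X$ has valency $t_1$ and eccentricity at least $e$.
\end{lem}

\begin{proof}
Suppose that we have $P_i$ and $P_{i+1}$, where $1\leq i\leq e$. By parity, $R=xP_i-P_{i+1}$ has degree at most $i-1$. Let $t_i$ be its coefficient of $x^{i-1}$. For $u\in X$, the vector $R(A)\ver{u}=(AW_i-W_{i+1})\ver{u}$ vanishes outside $\Gamma_{i-1}(u)$, so by~\eqref{top} it equals $t_iW_{i-1}\ver{u}$. Since $W_i\verp{X}\neq0$, the sum in~\eqref{lower} is positive for some $u\in X$ and some $v$. Hence $t_i>0$, and $P_{i-1}=R/t_i$ is geodesic. This proves the first identity. For the second, we have
\[ \norm{W_i\ver{u}}^2=\ip{AW_{i-1}\ver{u}}{W_i\ver{u}}=\ip{W_{i-1}\ver{u}}{AW_i\ver{u}}=t_i\norm{W_{i-1}\ver{u}}^2. \qedhere \]
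\end{proof}

Our first application shows that in Lato's theorem the nonzero entries in~\eqref{diametral} need not be prescribed.

\begin{thm}\label{pattern}
The graph $G$ is distance-biregular if and only if it has $d+1$ distinct eigenvalues and each part has a geodesic polynomial of degree $d$.
\end{thm}

\begin{proof}
Necessity is in Lemma~\ref{standard}. For sufficiency, observe that the minimal polynomial of $A$ is geodesic of degree $d+1$ for both parts. If $W_d\verp{X}\neq0$, then Lemma~\ref{descent} applies to $X$ with $e=d$. If $W_d\verp{X}=0$, then $d$ is even and $W_d\verp{Y}\neq0$. In that case $Y$ has a geodesic polynomial of odd degree $d-1$, which is also geodesic for $X$, and the lemma applies to $X$ with $e=d-1$. Either way, \eqref{recurrence} holds and $W_{e+1}\verp{X}=0$. In particular, $G$ is semiregular.

Fix $u\in X$. The span of $W_0\ver{u},\ldots,W_e\ver{u}$ is $A$-invariant and contains $\ver{u}$, so it contains $E_\lambda\ver{u}$. Therefore $\sigma(u,\cdot)$ takes a constant value $\sigma_i$ on each $\Gamma_i(u)$. It follows that $c(u,\cdot)$ takes the constant value $c_i=\sigma_i/\sigma_{i-1}$ there, and by semiregularity $b(u,\cdot)$ takes a constant value $b_i$. Comparing \eqref{lower} with \eqref{recurrence} gives $b_{i-1}c_i=t_i$. Since $b_0=t_1$ and $b_i+c_i$ is the valency of the part containing $\Gamma_i(u)$, induction on $i$ shows that these numbers are the same for all $u\in X$.
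\end{proof}

\section{Diametral Polynomials for Unequal Parts}

We now stop counting eigenvalues. The three lemmas of this section make the following assumption.
\begin{itemize}
\item[(H)] The diameter $d$ is even, $\abs{B}>\abs{C}$, and the parts $B$ and $C$ have geodesic polynomials $P^B$ and $P^C$ of degree $d$.
\end{itemize}

\begin{lem}\label{difference}
Assume \textup{(H)}. Then $x(P^B-P^C)=\kappa P_{d-1}$, where $\kappa>0$ and $P_{d-1}$ is a geodesic polynomial of degree $d-1$ for both parts.
\end{lem}

\begin{proof}
If $q$ has degree less than $d$ and $u\in X$, then $q(A)\ver{u}$ and $P^X(A)\ver{u}$ have disjoint supports. So $\ip{P^X}{q}_X=0$.

Suppose that $P^B(0)=0$. Then $P^B=x^2q$ with $q$ of degree $d-2$, and $\norm{xq}_B^2=\ip{P^B}{q}_B=0$. This contradicts~\eqref{top}, because there is a pair at distance $d-1$ with an end in $B$. Hence $P^B(0)\neq0$, and \eqref{zero} gives
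\[ \ip{P^B}{1}_C=-(\abs{B}-\abs{C})P^B(0)\neq0=\ip{P^C}{1}_C. \]
Thus $H=x(P^B-P^C)$ is a nonzero odd polynomial of degree at most $d-1$. For $u\in B$ and $v\in C$, symmetry gives
\begin{equation}\label{entries}
H(A)_{vu}=(AW_d)_{vu}-(AW_d)_{uv},
\end{equation}
which vanishes unless $\partial(u,v)=d-1$. By~\eqref{top}, however, $H(A)$ is nonzero on the pairs at distance $\deg H$. So $\deg H=d-1$, and $H=\kappa P_{d-1}$ with $\kappa\neq0$ and $P_{d-1}$ geodesic.

To find the sign of $\kappa$, use \eqref{zero} and $P_{d-1}(0)=0$ to write
\[ \kappa\norm{P_{d-1}}_B^2=\ip{P^B}{xP_{d-1}}_B-\ip{P^C}{xP_{d-1}}_C=\norm{P^B}_B^2-\norm{P^C}_C^2. \]
This is nonnegative, since $\norm{P^B}_B^2\geq\norm{P^B}_C^2=\norm{P^C}_C^2+\norm{P^B-P^C}_C^2$.
\end{proof}

Under (H), Lemma~\ref{descent} therefore applies to both parts with $e=d-1$. In particular $G$ is semiregular, say with valency $k$ on $B$ and $\ell$ on $C$. For $u\in X$, let $\delta_i$ be the valency on $X$ if $i$ is even and the valency on $Y$ if $i$ is odd, and put
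\[ s_i=\sum_{v\in\Gamma_i(u)}\sigma(u,v),\qquad T_i=\sum_{v\in\Gamma_i(u)}\sigma(u,v)^2. \]
We have $s_0=T_0=1$ and $s_1=\delta_0$. Summing the entries in~\eqref{recurrence} gives
\begin{equation}\label{sums}
\delta_is_i=s_{i+1}+t_is_{i-1},\qquad T_i=t_iT_{i-1}\qquad(1\leq i\leq d-1).
\end{equation}
So $s_0,\ldots,s_d$ and $T_0,\ldots,T_{d-1}$ depend only on $X$, and not on $u$. For $0\leq i\leq d-1$ let $\alpha_i=s_i/T_i$, and define
\[ f_u(v)=\alpha_i\,\sigma(u,v)\qquad\text{for }v\in\Gamma_i(u). \]
The choice of $\alpha_i$ ensures that
\begin{equation}\label{variance}
\sum_{v\in\Gamma_i(u)}f_u(v)(f_u(v)-1)=0,\qquad \sum_{v\in\Gamma_i(u)}(f_u(v)-1)^2=\abs{\Gamma_i(u)}-\alpha_is_i.
\end{equation}
Each pair at distance $d-1$ has one end in each part, so the number
\begin{equation}\label{gamma}
\gamma=\frac{1}{\alpha_{d-1}}=\frac{\sum_{\partial(v,w)=d-1}\sigma(v,w)^2}{\sum_{\partial(v,w)=d-1}\sigma(v,w)}
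\end{equation}
is the same for $B$ and $C$.

In a distance-biregular graph, $f_u$ is identically one. We measure the failure of this by the energy
\[ \D_j(u)=\sum_{vw}(f_u(v)-f_u(w))^2, \]
where the sum is over the edges with both ends at distance at most $j$ from $u$. These edges form a connected graph and $f_u(u)=1$, so $\D_j(u)=0$ if and only if $f_u=1$ up to distance $j$.

\begin{lem}\label{energy}
Assume \textup{(H)}. For every vertex $u$ and $1\leq j\leq d-1$,
\begin{equation}\label{green}
\D_j(u)=\sum_{v\in\Gamma_j(u)}c(u,v)f_u(v)(f_u(v)-1).
\end{equation}
In particular, $\D_j(u)=0$ if either $c(u,\cdot)$ or $\sigma(u,\cdot)$ is constant on $\Gamma_j(u)$. Moreover,
\begin{equation}\label{boundary}
\D_{d-1}(u)\leq\sum_{w\in\Gamma_d(u)}\left(\delta_0-\frac{\sigma(u,w)}{\gamma}\right).
\end{equation}
\end{lem}

\begin{proof}
Write $f=f_u$ and $\alpha_{-1}=0$, and let $v\in\Gamma_i(u)$ with $i\leq d-1$. The sum of $f$ over the neighbours of $v$ in $\Gamma_{i-1}(u)$ is $\alpha_{i-1}\sigma(u,v)$. If $i\leq d-2$, then by \eqref{lower} and \eqref{recurrence} its sum over the neighbours in $\Gamma_{i+1}(u)$ is $\alpha_{i+1}t_{i+1}\sigma(u,v)$. Dividing the first identity of~\eqref{sums} by $T_i$ gives
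\[ \delta_i\alpha_i=\alpha_{i+1}t_{i+1}+\alpha_{i-1}\qquad(1\leq i\leq d-2), \]
and this also holds for $i=0$, as $\alpha_0=\alpha_1=1$. So at each vertex within distance $d-2$ of $u$, the value of $f$ is its average over the neighbours.

Grouping the terms of the energy by vertices, we have
\[ \D_j(u)=\sum_v(f(v)-1)\sum_{w\sim v}(f(v)-f(w)), \]
where $v$ and $w$ are within distance $j$ of $u$. The inner sum vanishes unless $v\in\Gamma_j(u)$, when it equals $(c(u,v)-\alpha_{j-1}/\alpha_j)f(v)$. The first identity of~\eqref{variance} now gives~\eqref{green}, and it shows that $\D_j(u)=0$ if $c(u,\cdot)$ is constant on $\Gamma_j(u)$. If $\sigma(u,\cdot)$ is constant there, then $f=1$ there, and again $\D_j(u)=0$.

On $\Gamma_{d-1}(u)$ we have $c(u,v)=\delta_{d-1}-b(u,v)$. Using \eqref{variance} once more, and then $f(1-f)\leq1-f$, we get
\[ \D_{d-1}(u)=\sum_{v\in\Gamma_{d-1}(u)}b(u,v)f(v)(1-f(v))\leq\sum_{v\in\Gamma_{d-1}(u)}b(u,v)\left(1-\frac{\sigma(u,v)}{\gamma}\right). \]
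The right side is a sum over the edges between $\Gamma_{d-1}(u)$ and $\Gamma_d(u)$. A vertex $w\in\Gamma_d(u)$ lies on $\delta_0$ of these edges, and the values of $\sigma(u,\cdot)$ at their other ends add up to $\sigma(u,w)$. This proves~\eqref{boundary}.
\end{proof}

It is enough for the energy to vanish at a single vertex.

\begin{lem}\label{propagate}
Assume \textup{(H)}. If $\D_{d-1}(u)=0$ for some vertex $u$, then $G$ is distance-biregular.
\end{lem}

\begin{proof}
Let $X$ be the part containing $u$. For any $u'\in X$, the sets $\Gamma_i(u')$ with $i$ odd partition $Y$, so \eqref{variance} gives
\[ \sum_{v\in Y}(f_{u'}(v)-1)^2=\abs{Y}-\sum_{i\text{ odd}}\alpha_is_i. \]
The right side does not depend on $u'$, and the left side is zero when $u'=u$. Hence $f_{u'}=1$ on $Y$ for every $u'\in X$. In other words, the odd polynomial
\[ q=\alpha_1P_1+\alpha_3P_3+\cdots+\alpha_{d-1}P_{d-1} \]
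sends $A$ to the adjacency matrix of the complete bipartite graph on $(B,C)$. That matrix has rank two, so all but two eigenvalues of $A$ are roots of $q$. As $q$ has degree $d-1$, there are exactly $d+1$ distinct eigenvalues, and Theorem~\ref{pattern} applies.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $G=(B,C)$ be a connected bipartite graph of diameter $d$ with $\abs{B}>\abs{C}$. Then $G$ is distance-biregular if and only if there are polynomials $p^B,p^C$ of degree $d$, with leading coefficients $\omega_B,\omega_C$, such that
\[ p^B(A)\verp{B}=A_d\verp{B},\qquad p^C(A)\verp{C}=A_d\verp{C},\qquad\frac{\omega_B}{\abs{B}}\geq\frac{\omega_C}{\abs{C}}. \]
\end{thm}

\begin{proof}
If $G$ is distance-biregular, take $p^X=\abs{X}P^X/\mu$ in Lemma~\ref{standard}. Both ratios are then $1/\mu$.

Conversely, suppose that the polynomials exist. By~\eqref{top}, we have $\omega_X\sigma(u,v)=1$ whenever $u\in X$ and $\partial(u,v)=d$. If $d$ were odd, this would give $\omega_B=\omega_C>0$, contrary to the assumed inequality. So $d$ is even. The even part of $p^X/\omega_X$ is geodesic for $X$, and thus (H) holds. If some vertex $u$ has $\Gamma_d(u)=\emptyset$, then $\D_{d-1}(u)=0$ by~\eqref{boundary}, and Lemma~\ref{propagate} finishes the proof.

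Otherwise, the number $K_X$ of ordered pairs at distance $d$ in $X$ is positive for both parts, and each such pair is joined by $\sigma_X=1/\omega_X$ shortest paths. Put
\[ \rho_B=\frac{\sigma_B}{k},\qquad\rho_C=\frac{\sigma_C}{\ell},\qquad F_B=k\sigma_BK_B,\qquad F_C=\ell\sigma_CK_C. \]
Since $k\abs{B}=\ell\abs{C}$, the assumed inequality says that $\rho_B\leq\rho_C$.

Let $\Omega$ be the set of pairs $(u,v)\in B\times C$ at distance $d-1$. For such a pair, Lemma~\ref{difference} and~\eqref{entries} give
\begin{equation}\label{key}
\sigma_B\,b(u,v)-\sigma_C\,b(v,u)=\kappa\,\sigma(u,v).
\end{equation}
Counting over the edges between $\Gamma_{d-1}(u)$ and $\Gamma_d(u)$, as in the proof of Lemma~\ref{energy}, we have
\[ \sum_\Omega b(u,v)=kK_B,\qquad\sum_\Omega b(u,v)\sigma(u,v)=\sigma_BK_B. \]
The corresponding sums for $b(v,u)$ are $\ell K_C$ and $\sigma_CK_C$. We sum~\eqref{key} over $\Omega$, first as it stands and then after multiplying by $\sigma(u,v)$. With~\eqref{gamma}, this yields
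\begin{align*}
F_B-F_C&=\kappa\sum_\Omega\sigma(u,v)>0,\\
\rho_BF_B-\rho_CF_C&=\kappa\sum_\Omega\sigma(u,v)^2=\gamma(F_B-F_C).
\end{align*}
Therefore
\[ (\gamma-\rho_B)(F_B-F_C)=(\rho_B-\rho_C)F_C\leq0, \]
and so $\gamma\leq\rho_B$. For $u\in B$, every term on the right of~\eqref{boundary} equals $k(1-\rho_B/\gamma)\leq0$. Hence $\D_{d-1}(u)=0$, and $G$ is distance-biregular by Lemma~\ref{propagate}.
\end{proof}

When $d$ is even, the comparison of leading coefficients can be exchanged for a condition at one vertex. As in Theorem~\ref{pattern}, only the zero entries in~\eqref{diametral} are then needed.

\begin{thm}\label{oneVertex}
Suppose that $d$ is even, that $\abs{B}>\abs{C}$, and that each part has a geodesic polynomial of degree $d$. Let $u$ be any vertex. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is distance-biregular.
\item $\abs{\Phi_u}\leq d+1$.
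\item $\sigma(u,\cdot)$ is constant on $\Gamma_{d-1}(u)$.
\item $c(u,\cdot)$ is constant on $\Gamma_{d-1}(u)$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (a) implies (b) by Lemma~\ref{standard}, and it implies (d) by definition. Each of (c) and (d) implies (a) by Lemmas~\ref{energy} and~\ref{propagate}.

Assume (b). The vectors $W_0\ver{u},\ldots,W_d\ver{u}$ lie in the smallest $A$-invariant subspace $U$ containing $\ver{u}$. If $W_d\ver{u}\neq0$, they are $d+1$ independent vectors, so they span $U$. If $W_d\ver{u}=0$, their span is $A$-invariant by~\eqref{recurrence}, and again they span $U$. So $E_\lambda\ver{u}$ is a linear combination of them, and since $G$ is semiregular, (c) follows.
\end{proof}

If we have the full identity~\eqref{diametral}, then on the larger part we may move one step closer to the base vertex.

\begin{cor}\label{closer}
Suppose that $d\geq4$ is even, that $\abs{B}>\abs{C}$, and that \eqref{diametral} holds for some polynomials of degree $d$. If $c(u,\cdot)$ is constant on $\Gamma_{d-2}(u)$ for some $u\in B$, then $G$ is distance-biregular.
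\end{cor}

\begin{proof}
Assumption (H) holds, and $\D_{d-2}(u)=0$ by Lemma~\ref{energy}. Every $u'\in B$ has $\abs{\Gamma_d(u')}=\omega_Bs_d$, so \eqref{variance} gives
\[ \sum_{v\in B\setminus\Gamma_d(u')}(f_{u'}(v)-1)^2=\abs{B}-\omega_Bs_d-\sum_{i<d,\ i\text{ even}}\alpha_is_i. \]
This is independent of $u'$ and vanishes at $u$, so it vanishes for all $u'\in B$. Write
\[ \alpha_0P_0+\alpha_2P_2+\cdots+\alpha_{d-2}P_{d-2}+\omega_BP^B=r(x^2), \]
using the geodesic polynomials of $B$. Then $r$ has degree $d/2$ and $r(NN^T)$ is the all-ones matrix. So $NN^T$ has at most $d/2+1$ distinct eigenvalues. One of them is zero because $\abs{B}>\abs{C}$, and hence $A$ has at most $d+1$ distinct eigenvalues. Now apply Theorem~\ref{pattern}.
\end{proof}

Thus for even $d$ and $\abs{B}>\abs{C}$, the identity~\eqref{diametral} alone forces distance-biregularity if the girth is at least $2d-2$, or if $d=4$ and some vertex of $B$ lies on no $4$-cycle. The same is true if a vertex of $B$ has valency two. Indeed, then $k=2$, and $t_{d-1}>0$ gives $b(u,v)\geq1$ and so $c(u,v)=1$ for $u\in B$ and $v\in\Gamma_{d-2}(u)$. (For $d=2$ the graph is complete bipartite and there is nothing to prove.)

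\section{Spectral Excess Theorems}

We next turn the matrix identities into numerical ones. For a part $X$, define
\[ K_X=\sum 1,\qquad L_X=\sum\sigma(u,v),\qquad M_X=\sum\sigma(u,v)^2, \]
where each sum is over the pairs with $u\in X$ and $v\in\Gamma_d(u)$. So $K_X/\abs{X}$ is the average excess on $X$, and $L_X/\abs{X}$ is the average number of shortest paths of length $d$ starting at a vertex of $X$. Let
\[ h_X=\min\bigl\{\norm{p}_X^2:p\text{ is monic of degree }d\bigr\}. \]
This is the squared norm of the $d$-th monic orthogonal polynomial for $X$, and it can be computed from $d$, the spectrum, and the sizes of the parts.

\begin{lem}\label{bessel}
We have $M_X\leq h_X$, with equality if and only if $X$ has a geodesic polynomial of degree $d$.
\end{lem}

\begin{proof}
If $p$ is monic of degree $d$, then by~\eqref{top},
\[ \norm{p}_X^2=M_X+\sum_{u\in X}\ \sum_{\partial(u,v)<d}p(A)_{vu}^2. \qedhere \]
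\end{proof}

\begin{thm}\label{excess}
Let $G=(B,C)$ be a connected bipartite graph with $\abs{B}\neq\abs{C}$. Then
\[ \left(\frac{L_B}{\abs{B}}+\frac{L_C}{\abs{C}}\right)^2\leq\left(\frac{K_B}{\abs{B}^2}+\frac{K_C}{\abs{C}^2}\right)(h_B+h_C), \]
with equality if and only if $G$ is distance-biregular.
\end{thm}

\begin{proof}
Consider two vectors indexed by the ordered pairs $(u,v)$ at distance $d$. The first has entries $\sigma(u,v)$, and the second has entries $1/\abs{X}$, where $X$ is the part containing $u$. The Cauchy--Schwarz inequality gives the stated bound with $M_B+M_C$ in place of $h_B+h_C$, and Lemma~\ref{bessel} gives the bound itself.

Equality holds if and only if each part has a geodesic polynomial $P^X$ of degree $d$ and there is a number $\mu>0$ with $W_d\verp{X}=\frac{\mu}{\abs{X}}A_d\verp{X}$ for both parts. A distance-biregular graph has these properties by Lemma~\ref{standard}. Conversely, if they hold, the polynomials $p^X=\abs{X}P^X/\mu$ satisfy the conditions of Theorem~\ref{main}, whichever part is larger.
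\end{proof}

To compare this with earlier results, suppose that $d$ is even and that $G$ has $d+1$ distinct eigenvalues. Put $\pi_\theta=\prod_{\tau\neq\theta}(\theta-\tau)$, where $\tau$ runs over the other eigenvalues. By Lagrange interpolation, a polynomial $p$ of degree at most $d$ is monic of degree $d$ if and only if $\sum_\theta p(\theta)/\pi_\theta=1$. If $m_X(0)=0$, then $h_X=0$. Otherwise the Cauchy--Schwarz inequality gives
\begin{equation}\label{formula}
\frac1{h_X}=S+\frac{1}{m_X(0)\pi_0^2},\qquad\text{where}\quad S=\sum_{\theta\neq0}\frac{2}{m(\theta)\pi_\theta^2},
\end{equation}
and the minimum is attained when $p(\theta)=h_X/(m_X(\theta)\pi_\theta)$ for all $\theta$. If this polynomial is rescaled so that $\norm{p}_X^2/\abs{X}=p(\lambda)$, its value at $\lambda$ becomes $4\abs{X}h_X/\pi_\lambda^2$. This is the \emph{spectral excess} of $X$ used in~\cite{fiolExcess} and~\cite{lato}.

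If $G$ is also semiregular, then a pair at distance $d$ in $X$ has $\sigma(u,v)=\pi_\lambda(E_\lambda)_{uv}=\pi_\lambda/(2\abs{X})$. Equality in Theorem~\ref{excess} then says exactly that the average excess equals the spectral excess on each part, which is the form of the earlier theorems.

Without semiregularity, but still with $d+1$ eigenvalues, we can eliminate the sizes of the parts from the bound. Here they are allowed to be equal.

\begin{thm}\label{spectral}
Let $G=(B,C)$ be a connected bipartite graph with even diameter $d$ and $d+1$ distinct eigenvalues, and let $S$ be as in~\eqref{formula}. Then $SM_B<1$, $SM_C<1$, and
\[ \frac{M_B}{1-SM_B}+\frac{M_C}{1-SM_C}\leq m(0)\pi_0^2, \]
with equality if and only if $G$ is distance-biregular.
\end{thm}

\begin{proof}
The function $\varphi(y)=y/(1-Sy)$ is strictly increasing on $[0,1/S)$. By~\eqref{formula} we have $h_X<1/S$ and $\varphi(h_X)=m_X(0)\pi_0^2$, and this is also true when $m_X(0)=0$. Lemma~\ref{bessel} now gives
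\[ \varphi(M_B)+\varphi(M_C)\leq\varphi(h_B)+\varphi(h_C)=m(0)\pi_0^2. \]
Equality holds if and only if both parts have geodesic polynomials of degree $d$, and Theorem~\ref{pattern} completes the proof.
\end{proof}

Since $\varphi$ is convex, Theorem~\ref{spectral} implies that
\[ M_B+M_C\leq\left(\sum_\theta\frac{1}{m(\theta)\pi_\theta^2}\right)^{-1}. \]
On substituting $\sigma(u,v)=\pi_\lambda(E_\lambda)_{uv}$, this becomes the bound of Lee and Weng~\cite{lw} on the excess weighted by the Perron vector.

\section{Limits of the Characterizations}

The first example shows that Theorems~\ref{main} and~\ref{excess} fail for parts of equal size.

\begin{ex}
Let $q\geq3$ be a prime power, let $B$ and $C$ be copies of $\mathbb{F}_q^2\setminus\{0\}$, and join $u\in B$ to $v\in C$ when $u\cdot v=1$. Two distinct vectors in the same part have one common neighbour if they are independent, and none otherwise. It follows that $d=4$, that each diagonal block $Z$ of $A_4$ is the adjacency matrix of $q+1$ disjoint copies of $K_{q-1}$, and that
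\[ NN^T=N^TN=(q-1)I+J-Z. \]
On the three common eigenspaces of $J$ and $Z$, this matrix has the distinct eigenvalues $q^2$, $q$, and $1$. So $Z$ is a quadratic polynomial in it, and $A_4=p(A)$ for a single polynomial $p$ of degree four. But $G$ has six distinct eigenvalues, so it is not distance-biregular. For $q=3$ this is the M\"obius--Kantor graph, which is used in~\cite[Section 5]{lato} for a related purpose.
\end{ex}

The next shows that the condition on the leading coefficients cannot be deleted from Theorem~\ref{main}.

\begin{ex}
Let $d\geq3$ be odd. The cycle $C_{2d}$ is distance-regular, and its $d$-th distance polynomial $p$ is odd. Replace each vertex in one of its parts by $n\geq2$ copies with the same neighbours, and call this part $B$. The new graph has diameter $d$, and its biadjacency matrix is the Kronecker product of the old one with an all-ones column of length $n$. Hence $A_d=\sqrt{n}\,p(A/\sqrt{n})$, so \eqref{diametral} holds, and $\abs{B}>\abs{C}$. Two copies of a vertex have two common neighbours, while the other pairs at distance two in $B$ have one. So the graph is not distance-biregular.
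\end{ex}

Assumption (H) alone does not imply distance-biregularity, so the condition at one vertex in Theorem~\ref{oneVertex} is needed.

\begin{ex}
Take the points $C=(\mathbb{Z}_7\cup\{\infty\})\times\mathbb{Z}_3$, and let $B$ consist of the $42$ translates under $\mathbb{Z}_7\times\mathbb{Z}_3$ of the blocks
\[ \{(\infty,0),(1,0),(2,1),(4,2)\},\qquad\{(0,2),(3,0),(5,0),(6,0)\}. \]
A check of differences shows that two distinct points lie in one block if their first coordinates differ, and in none otherwise; this is a group divisible design of type $3^8$. The incidence graph has diameter four and valencies $4$ and $7$.

The first coordinates of the blocks form the $14$ planes of $AG(3,2)$, and distinct blocks over the same plane are disjoint. So two intersecting blocks share exactly two first coordinates, and they are both met by $5+(9-1)=13$ other blocks. Each block meets $24$ others. Each point is collinear with $21$ others, and two collinear points are both collinear with $18$ others. Hence
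\[ P^B=(x^2-4)^2-13(x^2-4)-24,\qquad P^C=(x^2-7)^2-18(x^2-7)-21 \]
are geodesic polynomials. A point outside a block is collinear with three or four of its points, and both cases occur, so the graph is not distance-biregular.
\end{ex}

The last example explains why our spectral excess theorems count shortest paths. For a graph that is not semiregular, the average excess can equal the spectral excess on both parts.

\begin{ex}
Take the points $C=\mathbb{Z}_7$. Let $B$ consist of three copies of $C$, two copies of each Fano line $\{i,i+1,i+3\}$, and the eleven blocks
\[ 04,\ 36,\ 012,\ 035,\ 123,\ 146,\ 245,\ 256,\ 0156,\ 1345,\ 02346, \]
which are the blocks of the $2$-$(11,5,2)$ design restricted to seven points. Then $\abs{B}=28$ and $N^TN=7I+7J$. The incidence graph has diameter four and spectrum
\[ \bigl\{\pm\sqrt{56}^{\,(1)},\ \pm\sqrt7^{\,(6)},\ 0^{(21)}\bigr\}. \]
By~\eqref{formula} we have $\pi_\lambda^2/h_B=4+\frac{128}{3}+\frac{28}{3}=56$, so the spectral excess of $B$ is $2$. There are six disjoint pairs among the eleven blocks, and eleven disjoint pairs consisting of one of them and a Fano line. Thus $K_B=2(6+2\cdot11)=56$, and the average excess on $B$ is also $2$. On $C$ both quantities are zero. The graph is not semiregular, and so it is not distance-biregular.
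\end{ex}

These examples leave one question open: does \eqref{diametral} by itself imply distance-biregularity when $d$ is even and $\abs{B}>\abs{C}$? By Theorems~\ref{main} and~\ref{oneVertex}, a counterexample would be a semiregular graph with $\omega_B/\abs{B}<\omega_C/\abs{C}$ in which the intersection number $c_{d-1}$ fails to be well-defined at every vertex.

\end{document}
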